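\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[total={5in, 8in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Conditional Probability Forces Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We return to the problem, going back to Birkhoff and von Neumann, of singling out Hilbert space among the models of quantum logic.
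We prove that an irreducible complete atomistic ortholattice of infinite height is the lattice of closed subspaces of a real, complex or quaternionic Hilbert space if and only if its atoms carry probability measures which determine them and are closed under conditioning. Thus the projection postulate can replace the orthonormal sequence in Sol\`er's theorem. No symmetry, continuity, convexity or countable additivity is assumed, and the Born rule is part of the conclusion.
We also classify the models of finite height at least four, and we prove a converse to Gleason's theorem.
Finally, we show that conditioning cannot be omitted: Keller's non-classical space carries a symmetric, completely additive transition probability.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article is about one question: \textit{Which principles of logic and probability force the propositions about a quantum system to be the closed subspaces of a Hilbert space?}

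The question comes before any choice of a quantum logic. Aguilera and Massas \cite{AM25} axiomatize the principles common to intuitionistic logic and any given extension of orthologic, starting from Holliday's fundamental logic \cite{Ho23}. Their theorem takes the quantum logic as a parameter. The candidate supplied by physics is the logic of Hilbert lattices, which is defined by its intended models. We shall start from the same weak algebras, the fundamental lattices, and recover those models from two axioms about probability.

Birkhoff and von Neumann \cite{BvN36} showed that, in finite dimension, their lattice axioms lead to a Hermitian space over some division ring. Mackey \cite{Ma63} derived much of the structure of quantum logic from assumptions about probability, but had to adopt Hilbert space as a separate postulate. Piron \cite{Pi64} extended the representation to infinite dimension: an irreducible complete atomistic orthomodular lattice with the covering law and of height at least four is the lattice of closed subspaces of an \textit{orthomodular space} over a division ring $K$. We call such lattices \textit{Piron lattices}. What is missing is the identification of $K$. Infinite dimension does not settle the matter, since Keller \cite{Ke80} constructed an infinite-dimensional orthomodular space over a non-Archimedean field; see also Gross and K\"unzi \cite{GK85}.

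The best known answer is Sol\`er's theorem \cite{So95}: an orthomodular space with an infinite \textit{orthonormal} sequence is a Hilbert space over $\R$, $\C$ or $\Hq$. Its hypothesis concerns lengths of vectors, which have no meaning in terms of propositions or probabilities until the theorem has been applied. It has therefore been derived from further postulates, mostly on the existence of symmetries; see Holland \cite{Ho95}, Mayet \cite{Ma98}, Aerts and Van Steirteghem \cite{AV00}, and Cassinelli and Lahti \cite{CL16}.

Probabilistic axioms have a long history as well. Pool \cite{Po68} and Jauch and Piron \cite{JP69} related the covering law to the projection postulate. Mielnik \cite{Mi68} axiomatized transition probabilities, and Pulmannov\'a \cite{Pu86} represented them in Hermitian spaces over unspecified division rings; related axioms are studied by Zhong \cite{Zh15}. The approaches which do reach $\R$, $\C$ and $\Hq$ assume more. Alfsen and Shultz \cite{AS78} and Araki \cite{Ar80} work with convex state spaces which have a spectral theory or a system of filters, and with symmetric transition probabilities. Landsman \cite{La97} assumes that two-level systems are spheres.

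We show that none of these additions is needed. A \textit{state} on a lattice is a finitely additive probability measure (see \S\ref{SectPrelim}).

\begin{definition}\label{DefLuders}
A \textit{L\"uders family} on a complete atomistic fundamental lattice $L$ assigns a state $s_p$ to each atom $p$, in such a way that for all $a\in L$:
\begin{enumerate}
\item[(L1)] $s_p(a)=1$ if and only if $p\leq a$;
\item[(L2)] if $s_p(a)>0$, then there is an atom $q$ such that
\[s_p(b)=s_p(a)\,s_q(b)\quad\text{for all } b\leq a.\]
\end{enumerate}
We call $L$ a \textit{L\"uders lattice} if it has such a family.
\end{definition}

Axiom (L1) says that the propositions which are certain in the state $s_p$ are the consequences of $p$. Axiom (L2) is the projection postulate \cite{Lu51}, stated without projections: conditioning a state of maximal information on an event gives a state of maximal information. Both hold for the point masses of classical probability. By a \textit{Hilbert lattice} we mean the lattice of closed subspaces of a Hilbert space over $\R$, $\C$ or $\Hq$. Our main result is:

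\begin{theorem}\label{TheoremMain}
Let $L$ be an irreducible complete atomistic fundamental lattice of infinite height. Then $L$ is a L\"uders lattice if and only if it is isomorphic to a Hilbert lattice. In that case its only L\"uders family is given by the Born rule
\begin{equation}\label{eqBorn}
s_{[x]}(X)=\|P_Xx\|^2/\|x\|^2 .
\end{equation}
\end{theorem}

The proof does not use Sol\`er's theorem, and it also works in finite dimension, where that theorem gives no information.

\begin{theorem}\label{TheoremFinite}
The irreducible L\"uders lattices of finite height $n\geq4$ are, up to isomorphism, the subspace lattices of the $n$-dimensional positive definite inner product spaces over the division subrings of $\Hq$ which are closed under conjugation. Every L\"uders family on such a lattice is given by \eqref{eqBorn} for a representation of this kind.
\end{theorem}

Theorem \ref{TheoremMain} can be stated without mentioning lattices. Let $P$ be a set and $\pi:P\times P\to[0,1]$. Write $x\perp y$ if $\pi(x,y)=0$, and put $\pi(x,A)=\sum_{a\in A}\pi(x,a)$.

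\begin{corollary}\label{CorollaryTransition}
Suppose that:
\begin{enumerate}
\item $\pi(x,y)=1$ if and only if $x=y$, and the relation $\perp$ is symmetric;
\item $\pi(x,B)=1$ for every $x$ and every maximal orthogonal set $B$;
\item if $A$ is orthogonal and $\pi(x,A)>0$, then there is $y\in P$ such that $\pi(x,z)=\pi(x,A)\,\pi(y,z)$ for all $z\in A^{\perp\perp}$;
\item $P$ has an infinite orthogonal subset and is not the union of two nonempty sets orthogonal to each other.
\end{enumerate}
Then $P$ is the set of lines of a real, complex or quaternionic Hilbert space, and $\pi([x],[y])=|\ip xy|^2$ for unit vectors $x,y$.
\end{corollary}

A state $s$ is \textit{carried by} an atom $p$ if $s(p)=1$. Gleason's theorem \cite{Gl57} implies that in a Hilbert lattice of height at least three each atom carries exactly one state. We prove a converse, in which nothing is assumed about conditioning. Recall that \textit{Fano's axiom} (the diagonal points of a complete quadrangle are not collinear) holds in a Piron lattice exactly when $K$ has characteristic different from $2$.

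\begin{theorem}\label{TheoremGleason}
A Piron lattice of infinite height satisfying Fano's axiom is a Hilbert lattice if and only if each atom carries exactly one state and distinct atoms carry distinct states.
\end{theorem}

One might hope that the mere existence of enough states would do, since Keller \cite{Ke90} found that the measures on his spaces over power series fields do not separate points. This is not so.

\begin{theorem}\label{TheoremKeller}
There is a Piron lattice of infinite height which is not a Hilbert lattice and which has completely additive states $s_p$ satisfying \textup{(L1)} and $s_p(q)=s_q(p)$ for all atoms $p,q$.
\end{theorem}

We proceed as follows. In \S\ref{SectPrelim} we fix notation and state the results we quote. In \S\ref{SectLuders} we show that irreducible L\"uders lattices of height at least four are Piron lattices. In \S\ref{SectNorm} we prove our main tool, which builds a norm out of conditional probabilities. Theorems \ref{TheoremMain} and \ref{TheoremFinite} and their corollaries are proved in \S\ref{SectMain}, Theorem \ref{TheoremGleason} in \S\ref{SectGleason}, and Theorem \ref{TheoremKeller} in \S\ref{SectKeller}.

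\section{Lattices, Spaces and States}\label{SectPrelim}
A \textit{fundamental lattice} \cite{Ho23} is a bounded lattice with an antitone operation $\lnot$ such that $a\wedge\lnot a=0$ and $a\leq\lnot\lnot a$. It is an \textit{ortholattice} if $\lnot\lnot a=a$. An ortholattice is \textit{orthomodular} if $a\leq b$ and $\lnot a\wedge b=0$ imply $a=b$; equivalently, if $a\leq b$ implies $b=a\vee(\lnot a\wedge b)$. A lattice is \textit{atomistic} if each element is a join of atoms. It has the \textit{covering law} if $c\vee p$ covers $c$ whenever $p$ is an atom and $p\not\leq c$. A fundamental lattice is \textit{irreducible} if it is not a product of two nontrivial ones. The \textit{height} is the supremum of the lengths of the finite chains.

\begin{definition}
A \textit{state} on a fundamental lattice $L$ is a map $s:L\to[0,1]$ such that $s(1)=1$, $s(\lnot a)=1-s(a)$, and $s(a\vee b)=s(a)+s(b)$ whenever $a\leq\lnot b$. It is \textit{completely additive} if it is additive over all orthogonal families.
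\end{definition}

On an ortholattice the second condition follows from the other two. States on orthomodular lattices are monotone.

\subsection{Orthomodular spaces}
Let $K$ be a division ring with an involution $*$, and let $V$ be a left $K$-vector space with a Hermitian form, so that
\[\ip{\lambda x}{\mu y}=\lambda\ip xy\mu^*,\qquad \ip yx=\ip xy^*.\]
We write $h(x)=\ip xx$ and $[x]=Kx$, and we always assume that $h(x)\neq0$ for $x\neq0$. A subspace $X$ is \textit{closed} if $X=X^{\perp\perp}$. The closed subspaces form a complete ortholattice $L(V)$, which contains all finite-dimensional subspaces. The space $V$ is \textit{orthomodular} if $V=X\oplus X^\perp$ for every closed $X$; this is automatic in finite dimension. We then write $P_X$ for the projection onto $X$ along $X^\perp$. For orthogonal $X,Y\in L(V)$ we have $X\vee Y=X\oplus Y$ and $P_{X\vee Y}=P_X+P_Y$.

If $\kappa=\kappa^*\neq0$, then $\ip xy\kappa^{-1}$ is Hermitian for the involution $\lambda\mapsto\kappa\lambda^*\kappa^{-1}$ and gives the same lattice. We may therefore normalize the form so that $h(e)=1$ for a chosen vector $e\neq0$.

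We quote three classical results.

\begin{theorem}[Piron \cite{Pi64}; see \cite{MM70,Ho95}]\label{TheoremPiron}
Every Piron lattice is isomorphic to $L(V)$ for an orthomodular space $V$, whose dimension is the height of the lattice if that is finite, and is infinite otherwise.
\end{theorem}

\begin{theorem}[Amemiya and Araki \cite{AA66}; see \cite{Ho95}]\label{TheoremAA}
A positive definite inner product space over $\R$, $\C$ or $\Hq$ is orthomodular if and only if it is complete.
\end{theorem}

\begin{theorem}[Ostrowski; see {\cite[Ch.~VI, \S6]{Bo72}}]\label{TheoremOstrowski}
Let $K$ be a division ring and let $\chi:K\to[0,\infty)$ be multiplicative and vanish exactly at $0$. Suppose that, for some constant $C$,
\[\chi(\alpha+\beta)\leq C\max\{\chi(\alpha),\chi(\beta)\}\quad\text{for all }\alpha,\beta,\]
and that this fails for $C=1$. Then $K$ can be identified with a dense division subring of some $\D\in\{\R,\C,\Hq\}$ so that $\chi(\lambda)=|\lambda|^m$ for a real $m>0$.
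\end{theorem}

The following observation will be used throughout.

\begin{lemma}\label{LemmaCarried}
Let $V$ be orthomodular and let $s$ be a state on $L(V)$ carried by $[x]$. Then $s(X)=s([P_Xx])$ for all $X\in L(V)$.
\end{lemma}
\begin{proof}
$X$ is the orthogonal sum of $[P_Xx]$ and $X\cap[x]^\perp$, and $s([x]^\perp)=0$.
\end{proof}

\section{L\"uders Lattices}\label{SectLuders}
We first check that the intended models satisfy the axioms.

\begin{lemma}\label{LemmaBorn}
Let $V$ be a positive definite orthomodular space over a division subring of $\Hq$ closed under conjugation. Then \eqref{eqBorn} defines a L\"uders family on $L(V)$.
\end{lemma}
\begin{proof}
Additivity and (L1) follow from Pythagoras' theorem. For (L2), let $y=P_Xx\neq0$ and $Y\subseteq X$. Then $P_Yx=P_Yy$, so $s_{[x]}(Y)=s_{[x]}(X)\,s_{[y]}(Y)$.
\end{proof}

Conversely, the axioms imply all of Piron's algebraic laws. The argument is essentially the traditional one \cite{Po68,JP69}.

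\begin{lemma}\label{LemmaPiron}
Every L\"uders lattice is an orthomodular lattice with the covering law. The atom $q$ in \textup{(L2)} is $a\wedge(p\vee\lnot a)$.
\end{lemma}
\begin{proof}
We have $s_p(\lnot\lnot a)=s_p(a)$. By (L1), the elements $a$ and $\lnot\lnot a$ lie above the same atoms, so they are equal.

Suppose that $a\leq b$ and $\lnot a\wedge b=0$. Then $a\vee\lnot b=1$, so $s_p(a)+s_p(\lnot b)=1$, that is, $s_p(a)=s_p(b)$ for all $p$. Hence $a=b$, and $L$ is orthomodular.

Now let $p,a,q$ be as in (L2). Taking $b=a$ gives $q\leq a$. For $b\leq a$ we have $s_p(b)=0$ if and only if $s_q(b)=0$. By (L1), this says that $b\leq\lnot p$ if and only if $b\leq\lnot q$. Thus $a\wedge\lnot p=a\wedge\lnot q$, and by orthomodularity
\[a\wedge(p\vee\lnot a)=a\wedge(q\vee\lnot a)=q.\]

Finally, suppose that $p\not\leq c$. Then $s_p(\lnot c)>0$, so $q=\lnot c\wedge(p\vee c)$ is an atom. If $c\leq d\leq p\vee c$, then $d=c\vee(\lnot c\wedge d)$ and $\lnot c\wedge d\in\{0,q\}$. So $d$ is $c$ or $c\vee q=p\vee c$.
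\end{proof}

By Theorem \ref{TheoremPiron}, an irreducible L\"uders lattice of height at least four is $L(V)$ for some orthomodular space $V$. We abbreviate $s_{[x]}$ to $s_x$ and $s_x([y])$ to $s_x(y)$. By (L1), $s_x(X)=0$ if and only if $x\perp X$. Since $X\wedge([x]\vee X^\perp)=[P_Xx]$, axiom (L2) takes the form
\begin{equation}\label{eqLuders}
s_x(Y)=s_x(X)\,s_{P_Xx}(Y)\qquad\text{whenever } Y\subseteq X\text{ and }P_Xx\neq0 .
\end{equation}

\section{The Norm Theorem}\label{SectNorm}
So far $K$ is an arbitrary division ring, of any characteristic, and the real numbers $s_x(X)$ have no visible relation to it. The next theorem supplies the relation.

\begin{theorem}[The Norm Theorem]\label{TheoremNorm}
Let $V$ be an orthomodular space over $K$ of dimension at least four, with $h(e)=1$ for some $e\in V$. Let $(s_x)$ be a L\"uders family on $L(V)$. Then $K$ can be identified with a dense division subring of some $\D\in\{\R,\C,\Hq\}$ so that $*$ is conjugation, the form is positive definite, and \eqref{eqBorn} holds.
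\end{theorem}

The proof has two parts. We first integrate the conditional probabilities to a real function $N$ on $V$ which obeys Pythagoras' theorem. Such functions have been studied on real spaces by Gudder and Strawther \cite{GS75}; here it is $N$ that will make the scalars real. We then read off an absolute value on $K$ from the behaviour of $N$ along a single affine line.

\subsection{From odds to lengths}
For nonzero orthogonal vectors $u,v$, define the \textit{odds}
\[r(u,v)=\frac{s_{u+v}(v)}{s_{u+v}(u)} .\]
This is a positive real number, since neither $u$ nor $v$ is orthogonal to $u+v$. Clearly $r(\lambda u,\lambda v)=r(u,v)$ for all $\lambda\neq0$.

\begin{lemma}\label{LemmaOdds}
If $u,v,w$ are nonzero and mutually orthogonal, then
\[r(u,w)=r(u,v)\,r(v,w)\qquad\text{and}\qquad r(u,v+w)=r(u,v)+r(u,w).\]
\end{lemma}
\begin{proof}
Let $z=u+v+w$. The projection of $z$ onto $[u]\oplus[v]$ is $u+v$. Applying \eqref{eqLuders} to this plane and the lines $[u]$, $[v]$, we get $r(u,v)=s_z(v)/s_z(u)$. The same holds for the other two pairs, which gives the first identity. By Lemma \ref{LemmaCarried}, $s_z(v+w)=s_z([v]\oplus[w])=s_z(v)+s_z(w)$. Dividing by $s_z(u)$ gives the second.
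\end{proof}

\begin{lemma}\label{LemmaN}
There are functions $N:V\to[0,\infty)$ and $\chi:K\to[0,\infty)$, each vanishing exactly at $0$, such that $N(e)=1$, $\chi$ is multiplicative, and:
\begin{enumerate}
\item $N(u+v)=N(u)+N(v)$ whenever $u\perp v$;
\item $N(\lambda v)=\chi(\lambda)N(v)$;
\item $s_x(X)=N(P_Xx)/N(x)$ for all $x\neq0$ and $X\in L(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix nonzero $u,v$, not necessarily orthogonal, and let $W=\{u,v\}^\perp$. This space has dimension at least two. For nonzero $w\in W$ put
\[f(w)=r(u,w)/r(v,w).\]
We claim that $f$ is constant. If $w\perp w'$, then Lemma \ref{LemmaOdds} gives $r(u,w')=r(u,w)r(w,w')$ and $r(v,w')=r(v,w)r(w,w')$, so $f(w')=f(w)$. Since $w$ and $\lambda w$ are orthogonal to a common nonzero vector of $W$, it follows that $f(\lambda w)=f(w)$ for $\lambda\neq0$. Any remaining nonzero $w'\in W$ has the form $\lambda w+y$ with $\lambda\neq0$ and $0\neq y\perp w$. Then
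\[f(w')=\frac{r(u,\lambda w)+r(u,y)}{r(v,\lambda w)+r(v,y)}=f(w),\]
because $f(\lambda w)=f(y)=f(w)$. This proves the claim.

Write $\rho(u,v)$ for the constant value of $f$. Any three vectors are orthogonal to a common nonzero vector, so $\rho(u,v)\rho(v,z)=\rho(u,z)$. Also $\rho(\lambda u,\lambda v)=\rho(u,v)$. If $u\perp v$, then $\rho(u,v)=r(u,v)$ by Lemma \ref{LemmaOdds}. Put $N(0)=0$ and $N(v)=\rho(e,v)$ for $v\neq0$. Then $N(e)=1$ and $\rho(u,v)=N(v)/N(u)$.

For (1) we may assume $u,v\neq0$. Choose a nonzero $w$ orthogonal to both, and multiply the identity $r(w,u+v)=r(w,u)+r(w,v)$ by $N(w)$.

For (2), the identity $\rho(\lambda e,\lambda v)=\rho(e,v)$ says that $N(\lambda v)=N(\lambda e)N(v)$. So $\chi(\lambda)=N(\lambda e)$ satisfies (2), and it is multiplicative.

For (3), write $x=u+v$ with $u=P_Xx$. If $u$ or $v$ is zero, the claim follows from (L1). Otherwise $s_x(X)=s_x(u)$ and $s_x(X^\perp)=s_x(v)$ by Lemma \ref{LemmaCarried}. These two numbers have sum $1$, and $s_x(v)/s_x(u)=N(v)/N(u)$. Hence $s_x(X)=N(u)/(N(u)+N(v))=N(u)/N(x)$.
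\end{proof}

\subsection{From lengths to scalars}
Let $u,v$ be nonzero and orthogonal, and put
\[A=N(u),\qquad B=N(v),\qquad t=h(v)\big(h(u)+h(v)\big)^{-1}\in K.\]
The inverse exists because $h(u)+h(v)=h(u+v)\neq0$. Note that $t\neq0,1$.

\begin{lemma}\label{LemmaLine}
There is a real number $M>0$ such that, for all $\tau\in K$,
\begin{equation}\label{eqLine}
A\,\chi(\tau)+B\,\chi(1-\tau)=M+(A+B)\,\chi(\tau-t).
\end{equation}
\end{lemma}
\begin{proof}
The vector $w=tu+(1-t)v$ is nonzero, and it is orthogonal to $u-v$ because $t\,h(u)=(1-t)h(v)$. Thus both sides of
\[\tau u+(1-\tau)v=w+(\tau-t)(u-v)\]
are orthogonal sums. Apply $N$ and put $M=N(w)$. We have $N(u-v)=A+B$, since $\chi(-1)^2=1$ forces $\chi(-1)=1$.
\end{proof}

\begin{proof}[Proof of the Norm Theorem]
Fix $u,v$ as above. If $\alpha+\beta\neq0$, put $\tau=\alpha(\alpha+\beta)^{-1}$, so that $1-\tau=\beta(\alpha+\beta)^{-1}$. The right side of \eqref{eqLine} is at least $M$. Hence
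\[\chi(\alpha+\beta)\leq\frac{A+B}{M}\max\{\chi(\alpha),\chi(\beta)\}.\]
Taking $\tau=0$ and $\tau=1$ in \eqref{eqLine} gives $\chi(t)<1$ and $\chi(1-t)<1$, whereas $\chi(t+(1-t))=1$. So the constant cannot be taken to be $1$. By Theorem \ref{TheoremOstrowski}, we may regard $K$ as a dense division subring of $\D\in\{\R,\C,\Hq\}$, with $\chi(\lambda)=|\lambda|^m$.

Now let $u,v$ be any nonzero orthogonal vectors. By continuity, \eqref{eqLine} gives
\begin{equation}\label{eqLineD}
A|\tau|^m+B|1-\tau|^m=M+(A+B)|\tau-t|^m\qquad\text{for all }\tau\in\D.
\end{equation}
The left side is invariant under conjugation, and the right side attains its minimum only at $t$. Hence $t$ is real. Restrict \eqref{eqLineD} to real $\tau$ near $t$. Since $t\neq0,1$, the left side is analytic there, so $m$ is an even integer. The left side then has positive second derivative at $t$, which for the right side requires $m=2$. Minimizing $A\tau^2+B(1-\tau)^2$, we find $t=B/(A+B)$.

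The equation $t\,h(u)=(1-t)h(v)$ now says that $h(u)/N(u)=h(v)/N(v)$ in $\D$. Any two nonzero vectors are orthogonal to a common nonzero vector, so $h/N$ is constant on $V\setminus\{0\}$. Its value at $e$ is $1$. Therefore $h=N$: the form is positive definite, and Lemma \ref{LemmaN}(3) is the Born rule. Finally,
\[\lambda\lambda^*=h(\lambda e)=N(\lambda e)=|\lambda|^2,\]
so $\lambda^*=\bar\lambda$ for all $\lambda\in K$.
\end{proof}

\section{Hilbert Lattices}\label{SectMain}
\subsection{Proof of Theorems \ref{TheoremMain} and \ref{TheoremFinite}}
The lattices named in the two theorems are irreducible, and they are L\"uders lattices by Lemma \ref{LemmaBorn}. Conversely, let $L$ be an irreducible L\"uders lattice of height at least four. By Lemma \ref{LemmaPiron} and Theorem \ref{TheoremPiron}, we may take $L=L(V)$ with $V$ orthomodular and $h(e)=1$ for some $e$. The Norm Theorem applies to each L\"uders family on $L$, and this proves Theorem \ref{TheoremFinite}.

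Suppose now that $V$ is infinite-dimensional. The following claim is in the spirit of Gross and Keller \cite{GK77}, who treated Archimedean ordered fields.

\begin{claim}
$K=\D$.
\end{claim}
\begin{proof}
We construct mutually orthogonal vectors $g_1,g_2,\dots$ such that each remainder $e_n=e-g_1-\dots-g_n$ is nonzero and orthogonal to $g_1,\dots,g_n$. Start with $e_0=e$. Given $e_n$, choose $d\neq0$ orthogonal to $e,g_1,\dots,g_n$. Let $g_{n+1}$ be the projection of $e_n$ onto $[e_n+\lambda d]$, where $\lambda$ is a rational number chosen so that
\[\frac{\|g_{n+1}\|^2}{\|e_n\|^2}=\frac{\|e_n\|^2}{\|e_n\|^2+\lambda^2\|d\|^2}\in\Big[\frac13,\frac12\Big].\]
Put $a_n=\|g_n\|^2$. Then $\|e_n\|\to0$, so $\sum_na_n=1$. Moreover, $a_n\leq\|e_n\|^2=\sum_{k>n}a_k$. By the greedy algorithm, every real $\alpha\in[0,1]$ equals $\sum_{n\in I}a_n$ for some set $I$ of indices. Let $X=\{g_n:n\in I\}^{\perp\perp}$. For each $k$,
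\[P_Xe=\sum_{n\in I,\ n\leq k}g_n+P_Xe_k,\qquad \|P_Xe_k\|\leq\|e_k\|.\]
Letting $k\to\infty$, we obtain $\alpha=\|P_Xe\|^2=h(P_Xe)\in K$. Hence $K$ contains $\R$. A dense real subspace of $\D$ is all of $\D$.
\end{proof}

By Theorem \ref{TheoremAA}, $V$ is a Hilbert space. In a Hilbert lattice of height at least three, each atom carries only one state (Lemma \ref{LemmaUnique} below), so the L\"uders family is unique. This completes the proof of Theorem \ref{TheoremMain}. \qed

\subsection{Proof of Corollary \ref{CorollaryTransition}}
Let $L$ be the complete ortholattice of sets $X\subseteq P$ with $X=X^{\perp\perp}$. Let $A$ be orthogonal, and extend it to a maximal orthogonal set $A\cup A'$, with $A'$ disjoint from $A$. Then
\begin{equation}\label{eqClosure}
A^{\perp\perp}=\{x:\pi(x,A)=1\},\qquad A^\perp=(A')^{\perp\perp}.
\end{equation}
Indeed, if $x\in A^{\perp\perp}$, then $x\perp A'$, so $\pi(x,A)=1$. Conversely, suppose $\pi(x,A)=1$ and $w\perp A$. Since $A\cup\{w\}$ is orthogonal, (2) gives $\pi(x,w)=0$. This proves the first equation, and the second follows by applying the first to $A'$. In particular, singletons belong to $L$, so $L$ is atomistic.

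Next let $X\in L$, and let $A$ be a maximal orthogonal subset of $X$. We claim that $X=A^{\perp\perp}$. Otherwise, some $x\in X$ has $\pi(x,A')>0$. Let $y$ be given by (3) for $x$ and $A'$. Summing over $z\in A'$ gives $\pi(y,A')=1$, so $y\perp A$. Every $w\in X^\perp$ lies in $A^\perp=(A')^{\perp\perp}$ and satisfies $\pi(x,w)=0$, whence $\pi(y,w)=0$. So $y\in X$, contrary to the maximality of $A$.

If $A,B$ are orthogonal sets with $A^{\perp\perp}=X$ and $B^{\perp\perp}=X^\perp$, then $A\cup B$ is a maximal orthogonal set. Therefore $s_x(X)=\pi(x,A)$ does not depend on the choice of $A$, and it defines a state on $L$. Axiom (L1) follows from \eqref{eqClosure}, and (L2) follows from (3) by summation. By (4), $L$ is irreducible and has infinite height. Now apply Theorem \ref{TheoremMain}. \qed

\subsection{The logic of L\"uders lattices}
We can now identify the quantum logic determined by the two axioms, and with it the corresponding constructive quantum logic.

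\begin{corollary}
An entailment $\varphi\vdash\psi$ in the signature $\{\wedge,\vee,\lnot\}$ is valid in all irreducible L\"uders lattices of height at least four if and only if it is valid in all complex Hilbert lattices.
\end{corollary}
\begin{proof}
By Theorems \ref{TheoremMain} and \ref{TheoremFinite}, each such lattice embeds into a Hilbert lattice, extending scalars from $K$ to $\D$ if the height is finite. Each Hilbert lattice embeds into a real one by restriction of scalars, and then into a complex one by complexification. Conversely, $X\mapsto X\otimes\C^4$ embeds each nontrivial complex Hilbert lattice into an irreducible L\"uders lattice of height at least four.
\end{proof}

By \cite[Theorem 1.2]{AM25}, the principles common to this logic and intuitionistic logic are axiomatized over fundamental logic by the axiom (Ex) of that paper, together with $\varphi\vdash\lnot\lnot\psi$ for each $\varphi\vdash\psi$ valid in complex Hilbert lattices.

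\section{A Converse to Gleason's Theorem}\label{SectGleason}
One direction of Theorem \ref{TheoremGleason} is well known.

\begin{lemma}\label{LemmaUnique}
In a Hilbert lattice of height at least three, the only state carried by $[x]$ is the one given by \eqref{eqBorn}.
\end{lemma}
\begin{proof}
Let $s$ be carried by $[x]$. By Lemma \ref{LemmaCarried}, it suffices to compute $s([y])$ for a vector $y\neq0$. There are orthonormal vectors $e_1,e_2,e_3$ with $[e_1]=[x]$ whose real span contains $y$. The subspaces of this real span give a copy of $L(\R^3)$, on which $s$ is a state carried by $[e_1]$. By Gleason's theorem \cite{Gl57}, every state on $L(\R^3)$ is given by a density matrix. Here that matrix must be the projection onto $[e_1]$.
\end{proof}

For the other direction, let $V$ be an infinite-dimensional orthomodular space over $K$, with $2\neq0$ in $K$. Suppose that each atom $[x]$ carries exactly one state $s_x$, and that distinct atoms carry distinct states. By Theorem \ref{TheoremMain}, it suffices to show that $(s_x)$ is a L\"uders family.

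If $s_x(X)=1$, then $s_x$ is carried by $[P_Xx]$, by Lemma \ref{LemmaCarried}. Hence $[P_Xx]=[x]$ and $x\in X$. This proves (L1). Uniqueness also gives
\begin{equation}\label{eqInvariance}
s_{Ux}(UX)=s_x(X)
\end{equation}
for every unitary map $U$, that is, every linear bijection preserving the form.

The difficulty with (L2) is that conditioning on $X$ produces a state on the interval below $X$, while uniqueness is assumed only for states on all of $L(V)$. We first prove that conditioning behaves correctly in the limit where the discarded component moves off to infinity. We then use \eqref{eqInvariance} to push an arbitrary component to infinity. Below, $G$ ranges over the directed set of finite-dimensional subspaces of $V$.

\begin{lemma}\label{LemmaFar}
Let $x,y\neq0$, and choose any vector $d_G\in G^\perp$ for each $G$. Then
\[\lim_G\ \frac{s_{x+d_G}(y)}{s_{x+d_G}(x)}=s_x(y).\]
\end{lemma}
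\begin{proof}
We consider only spaces $G$ containing $x$. Then $P_G(x+d_G)=x$, so $s_{x+d_G}(G)=s_{x+d_G}(x)>0$. Therefore
\[\sigma_G(Y)=s_{x+d_G}(Y)/s_{x+d_G}(x)\qquad(Y\subseteq G)\]
is a state on $L(G)$ carried by $[x]$. Let $\mathcal U$ be any ultrafilter containing all the sets $\{G:G\supseteq G_0\}$. For $Y\in L(V)$ put
\[\sigma(Y)=\lim_{\mathcal U}\sigma_G([P_Yx]).\]
Suppose $Y\perp Z$, and let $u=P_Yx$ and $v=P_Zx$. Then $u+v$ is the projection of $x$ onto $Y\vee Z$, and also onto $[u]\oplus[v]$. Once $G$ contains $u$ and $v$, Lemma \ref{LemmaCarried} gives $\sigma_G([u+v])=\sigma_G([u])+\sigma_G([v])$. So $\sigma$ is a state on $L(V)$. It is carried by $[x]$, and hence $\sigma=s_x$. By Lemma \ref{LemmaCarried} again, $\lim_{\mathcal U}\sigma_G([y])=\sigma([y])=s_x(y)$. Since $\mathcal U$ was arbitrary, the net converges to $s_x(y)$.
\end{proof}

\begin{lemma}\label{LemmaAbsorb}
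Let $v\neq0$, and let $G$ contain $v$. There are $d,d'\in G^\perp$ and a unitary map $U$ which fixes $G\cap[v]^\perp$ pointwise and sends $v+d$ to $d'$.
\end{lemma}
\begin{proof}
Choose $w\neq0$ in $G^\perp$, and put
\[\lambda=\tfrac12\big(h(v)-h(w)\big)h(w)^{-1},\qquad d=\lambda w,\qquad d'=(\lambda+1)w.\]
Then $h(d')-h(d)=\lambda h(w)+h(w)\lambda^*+h(w)=h(v)$, so $h(v+d)=h(d')$. Let $\delta=v+d-d'$, which is nonzero, and let $c=\ip{v+d}{\delta}$. Since $h(v+d)=h(d')$, we have $c+c^*=h(\delta)\neq0$. In particular $c\neq0$, and we may define
\[Uz=z-\ip z\delta\, c^{-1}\delta.\]
The equation $c^{-1}h(\delta)(c^*)^{-1}=c^{-1}+(c^*)^{-1}$ shows that $U$ preserves the form. It fixes $[\delta]^\perp$ pointwise and maps $[\delta]$ to itself, so it is unitary. Finally, $G\cap[v]^\perp\subseteq[\delta]^\perp$ and $U(v+d)=d'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremGleason}]
It remains to verify \eqref{eqLuders}. Let $z\neq0$ and $Y\subseteq X$, and write $z=x+v$ with $x=P_Xz\neq0$. Put $y=P_Yz=P_Yx$. By Lemma \ref{LemmaCarried}, we must show that
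\begin{equation}\label{eqGoal}
s_{x+v}(y)=s_{x+v}(x)\,s_x(y).
\end{equation}
This is trivial if $v=0$ or $y=0$, so assume that both are nonzero. Note that $x$ and $y$ are orthogonal to $v$.

For each $G$ containing $x,y,v$, take $d_G,d'_G$ and $U$ from Lemma \ref{LemmaAbsorb}. The map $U$ fixes $x$ and $y$, and it sends $x+v+d_G$ to $x+d'_G$. By \eqref{eqInvariance},
\[\frac{s_{x+v+d_G}(y)}{s_{x+v+d_G}(x)}=\frac{s_{x+d'_G}(y)}{s_{x+d'_G}(x)}.\]
By Lemma \ref{LemmaFar}, the right side tends to $s_x(y)$. On the left, divide the numerator and the denominator by $s_{x+v+d_G}(x+v)$, and apply Lemma \ref{LemmaFar} to each, with $x+v$ in place of $x$. The left side tends to $s_{x+v}(y)/s_{x+v}(x)$. This proves \eqref{eqGoal}.
\end{proof}

\begin{remark}
Fano's axiom was used only in Lemma \ref{LemmaAbsorb}. It can be dropped if uniqueness is also required in the interval below each coatom. In that case \eqref{eqGoal} is immediate, since $s_x$ and $s_{x+v}/s_{x+v}(x)$ both restrict to states on $L([v]^\perp)$ carried by $[x]$.
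\end{remark}

\section{Probabilities Without Conditioning}\label{SectKeller}
We now prove Theorem \ref{TheoremKeller}. Let $F_0=\R$ and $F_k=\R(T_1,\dots,T_k)$, ordered so that $T_k$ exceeds every element of $F_{k-1}$. Let $K$ be the completion of $\bigcup_kF_k$ in the order topology, and put $T_0=1$. Keller's space is
\[E=\Big\{x\in K^{\mathbb N}:\sum_ix_i^2T_i\text{ converges}\Big\},\qquad \ip xy=\sum_ix_iy_iT_i .\]
It is topologized by the positive definite form $h$. Keller's theorem \cite{Ke80} (see also \cite{GK85}) says that $E=X\oplus X^\perp$ for every topologically closed subspace $X$. Hence $L(E)$ consists of the topologically closed subspaces, and it is a Piron lattice of infinite height.

Let $O_k$ be the convex hull of $F_k$ in $K$. This is a valuation ring with residue field $F_k$. Let $\mathfrak m_k$ be its maximal ideal and $\rho_k:O_k\to F_k$ the residue map. The ideals $\mathfrak m_k$ decrease, and they form a base of neighbourhoods of $0$. If $n>k$ and $f\in F_n\cap O_k$, then $\rho_k(f)$ is obtained by letting $T_n,T_{n-1},\dots,T_{k+1}$ tend to $+\infty$, in that order.

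Neither $T_1$ nor $-T_1$ is a square in $K$, as one sees by applying $\rho_1$. So the ordered field $K$ is not isomorphic to $\R$, $\C$ or $\Hq$. Since the lattice determines the division ring, $L(E)$ is not a Hilbert lattice.

For nonzero $x,y\in E$, put
\[c(x,y)=\frac{\ip xy^2}{h(x)h(y)} .\]
By the Cauchy--Schwarz inequality, $0\leq c(x,y)\leq1$ in $K$, so $c(x,y)\in O_k$ for every $k$.

\begin{claim}\label{ClaimPositive}
The rational function $\rho_k(c(x,y))$ takes values in $[0,1]$ at all points of $(0,\infty)^k$ where it is defined.
\end{claim}
\begin{proof}
The function $c$ is continuous and $\rho_k$ is locally constant. We may therefore assume that, for some $n>k$, all coordinates of $x$ and $y$ lie in $F_n$ and vanish beyond the index $n$. Substitute positive real numbers for $T_1,\dots,T_n$, avoiding a proper algebraic subset. Then $c(x,y)$ becomes the squared cosine of an angle in a Euclidean space. By continuity, $c(x,y)$ takes values in $[0,1]$ wherever it is defined on $(0,\infty)^n$. This property survives each of the limits which compute $\rho_k$.
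\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremKeller}]
Lifting measures from residue spaces is an idea of Keller \cite{Ke90}. We average over all the residue fields at once. For $x\neq0$ and $X\in L(E)$, let $c_x(X)=h(P_Xx)/h(x)$ and define
\[s_x(X)=\sum_{k\geq1}2^{-k}\int_{[1,2]^k}\rho_k\big(c_x(X)\big)\,dT_1\cdots dT_k .\]
The element $c_x(X)$ is either $0$ or $c(x,P_Xx)$. By Claim \ref{ClaimPositive}, each integral exists and lies in $[0,1]$. Since $c_x$ is additive on orthogonal subspaces and $c_x(E)=1$, the map $s_x$ is a state. We have $c_x([y])=c(x,y)=c_y([x])$, so $s_x(y)=s_y(x)$.

Suppose that $s_x(X)=0$. A nonnegative rational function with integral zero vanishes identically, so $c_x(X)\in\bigcap_k\mathfrak m_k=\{0\}$. Thus $s_x(X)=0$ if and only if $x\perp X$. Passing to complements gives (L1).

Finally, let $X$ be the join of an orthogonal family $(X_i)$, and write $X_J=\bigoplus_{i\in J}X_i$ for finite $J$. The vector $P_Xx$ lies in the topological closure of $\bigcup_JX_J$, and $P_{X_J}x$ is its best approximation in $X_J$. Hence $c_x(X)-c_x(X_J)\to0$ in $K$. Once this difference lies in $\mathfrak m_k$, the first $k$ terms of $s_x(X)$ and $s_x(X_J)$ agree, and so $|s_x(X)-s_x(X_J)|\leq2^{-k}$. Therefore $s_x$ is completely additive.
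\end{proof}

\section{Conclusions}
Among irreducible complete atomistic lattices of infinite height, the boundary is now clear. Piron's axioms do not force Hilbert space, even together with a symmetric, completely additive transition probability. Closure under conditioning does, and it also yields double negation elimination, orthomodularity, the covering law and the Born rule. Our axioms do not choose between $\R$, $\C$ and $\Hq$, since all three satisfy them.

Theorem \ref{TheoremGleason} uses uniqueness among all finitely additive states, because the states built in Lemma \ref{LemmaFar} are limits along ultrafilters. It also uses infinite height and Fano's axiom. We have not been able to remove these restrictions, nor to treat projective planes.

\begin{question}
Does Theorem \ref{TheoremGleason} remain true if only completely additive states are considered? Does it remain true without Fano's axiom?
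\end{question}

\begin{question}
Suppose that, in a Piron lattice of finite height, each atom carries exactly one state and distinct atoms carry distinct states. Is it a L\"uders lattice?
\end{question}

\begin{question}
Does every irreducible L\"uders lattice of height three embed into the octonionic projective plane?
\end{question}

\end{document}
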